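\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\bC{\mathbb{C}}\def\bZ{\mathbb{Z}}\def\bQ{\mathbb{Q}}\def\bN{\mathbb{N}}
\def\fg{\mathfrak{g}}\def\fh{\mathfrak{h}}\def\fa{\mathfrak{a}}\def\fv{\mathfrak{v}}
\def\fp{\mathfrak{p}}\def\fq{\mathfrak{q}}\def\fm{\mathfrak{m}}\def\fW{\mathfrak{W}}
\def\so{\mathfrak{so}}\def\fsl{\mathfrak{sl}}\def\fgl{\mathfrak{gl}}
\def\cC{\mathcal{C}}\def\cF{\mathcal{F}}\def\cH{\mathcal{H}}\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}\def\cS{\mathcal{S}}\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}
\def\Ind{\operatorname{Ind}}\def\Hom{\operatorname{Hom}}\def\Alg{\operatorname{Alg}}
\def\rk{\operatorname{rk}}\def\ad{\operatorname{ad}}

\begin{document}
\begin{frontmatter}
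\title{Classification of simple Harish-Chandra modules for superconformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the simple modules over the centrally extended contact superconformal algebras $\widehat\cK(N;\epsilon)$, for all $N$ and $\epsilon$, that have finite weight multiplicities with respect to the whole Cartan subalgebra. Quasifiniteness is not assumed. Such a module is either parabolically induced from a finite dimensional subalgebra or the simple quotient of a tensor module, whose fibre may be infinite dimensional and is determined by the module. The same holds for the other superconformal algebras, provided that in the special series an outer derivation is added to the Cartan subalgebra. Without this derivation the statement is false for $\cS'(8;0)$. It becomes true in all cases when tensor modules are replaced by conformal modules.
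\end{abstract}
\end{frontmatter}

\section{Introduction}

The symbols $\bZ,\bZ_+,\bN,\bQ,\bC$ stand for the integers, the non-negative integers, the positive integers, the rationals and the complex numbers. The ground field is $\bC$. Submodules are $\bZ_2$-graded and homomorphisms are even. We put $A=\bC[t^{\pm1}]$ and $s=t-1$.

Superconformal algebras are the simple Lie superalgebras of growth one that contain the Witt algebra \cite{KL}. The standard examples are the Witt series $\cW(n)$, the special series $\cS'(n;\alpha)$, the contact series $\cK'(N;\epsilon)$ and the exceptional algebra $CK(6)$ of \cite{CK2}. According to the recent preprint \cite{CLY}, there are no others.

A module is \emph{quasifinite} if the Virasoro element $L_0$ is diagonalizable on it with finite dimensional eigenspaces. Simple quasifinite modules were classified in \cite{M1} for the Virasoro algebra, in \cite{Su,CLL,CL1,LPX} for $N=1,2$, and in \cite{XL,BFIK} for the Witt series. Cai and L\"u \cite{CL} treated the contact algebras with $N\ne4$. They proved that such a module has a highest or lowest weight, or is a quotient of a tensor module whose fibre is a finite dimensional $\so_N$ module. Mart\'inez, Mathieu and Zelmanov \cite{MMZ} then classified the quasifinite modules without highest or lowest weight for all known superconformal algebras of rank at least one, including $N=4$. Explicit realizations and simplicity criteria for tensor modules are given in \cite{HL,HLW}.

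Quasifiniteness involves only one element of the Cartan subalgebra. It excludes, for example, all modules built from infinite dimensional weight modules of $\so_N$. We therefore study \emph{Harish-Chandra modules}, by which we mean modules with finite multiplicities for the whole Cartan subalgebra. (Several of the papers above use this name for quasifinite modules.) The closest result that we know in this setting is due to Yousofzadeh \cite{Y}. It concerns Witt superalgebras and assumes that the multiplicities are uniformly bounded.

In this paper we classify the simple Harish-Chandra modules with no further assumption. For the contact algebras the result is Theorem \ref{contact}, which holds for every $N$ and every sector. It is a case of Theorem \ref{main}, which covers all superconformal algebras and their central extensions. The nontrivial simple modules fall into three disjoint families. Two consist of parabolically induced modules. The third is in bijection with a class of simple conformal modules. Under a condition (P), this family is in turn parametrized, without repetition, by the fibres of tensor modules. One might expect tensor modules to suffice in all cases. Theorem \ref{exotic} shows that they do not.

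We do not use jet modules or the $A$-cover. Instead we complete a module along the Virasoro direction and look in the completion for vectors supported at $t=1$. This construction is right adjoint to Nilsson's weighting functor \cite{N}, which was applied to contact algebras in \cite{CL}. The two results on representations that we import are Mathieu's theorem \cite{M1} and the differentiator identity of Billig and Futorny \cite{BF}. Locality has been used for related purposes in \cite{B,MMZ}. The cone argument in Section \ref{results} adapts the method of Fernando \cite{F}; see also \cite{DMP,FT}.

Section \ref{pre} fixes the setting. The third family is determined in Section \ref{sb}, and the classification is completed in Section \ref{results}. Section \ref{K} treats the contact series and Section \ref{others} the remaining algebras.

\begin{remark}
For the two induced families, our result reduces the problem to simple weight modules with bounded multiplicities over finite dimensional Lie superalgebras. We do not list those modules, and one simple module may be induced from several parabolic subalgebras.
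\end{remark}

\section{Preliminaries}\label{pre}

Let $R$ be a Lie conformal superalgebra with products $a_{(j)}b$ (see \cite{K}). We fix the following data.
\begin{enumerate}
\item An even element $L$ with $[L_\lambda L]=(\partial+2\lambda)L$ and $L_{(0)}=\partial$, which generates $R$ as an ideal.
\item An automorphism $\sigma$ fixing $L$, and a finite dimensional abelian Lie algebra $H$ of even derivations of $R$ which commute with $\partial$ and kill $L$.
\item A finite $\bC[\partial]$-basis $B\ni L$ of $R$ consisting of homogeneous elements. Here $a$ is \emph{homogeneous} if it has a parity and
\[
L_{(1)}a=\Delta_aa,\qquad ha=\nu_a(h)a\ \ (h\in H),\qquad \sigma a=e^{2\pi\sqrt{-1}\,r_a}a .
\]
\end{enumerate}
By the first condition,
\begin{equation}\label{span}
R\text{ is spanned by the homogeneous elements } a^1_{(j_1)}\cdots a^p_{(j_p)}L\quad(p\ge1,\ a^i\in B).
\end{equation}
The coefficient algebra $\bar\fg=\Alg(R,\sigma)$ is spanned by symbols $a[f]$, with $a$ homogeneous and $f\in t^{r_a}A$. They are linear in $a$ and $f$, and satisfy
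\begin{equation}\label{bracket}
(\partial a)[f]=-a[f'],\qquad [a[f],b[g]]=\sum_{j\ge0}(a_{(j)}b)[f^{(j)}g/j!].
\end{equation}
The elements $a[t^n]$ with $a\in B$ and $n\in r_a+\bZ$ form a basis. The elements $L_n=L[t^{n+1}]$ span the Witt algebra $\cW$.

Put $\fh=\bC L_0\oplus H$. The element $a[t^n]$ has the weight $\alpha\in\fh^*$ with $\alpha(L_0)=\Delta_a-1-n$ and $\alpha|_H=\nu_a$. Let $\delta$ be the weight of $L_1$. The elements of $\Gamma=\fh^*/\bZ\delta$ are called \emph{strings}. The weights of all $a[t^n]$ lie in one string $\gamma_a$, so $\bar\fg$ occupies finitely many strings.

From now on, $\fg$ is a perfect central extension of $\bar\fg$ with a compatible $\fh^*$-grading, whose kernel is finite dimensional, even and of weight $0$. We use the symbols $a[f]$ also for their images under a weight preserving section, chosen so that the $L_n$ satisfy the Virasoro relations with a central element $C$.

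A \emph{weight module} is an $\fh^*$-graded module $M=\bigoplus M_\mu$ on which $L_0$ acts by $\mu(L_0)$ in degree $\mu$. Submodules and homomorphisms are graded. Suppose that $H$ is inner. Then, by Schur's lemma, the grading of a simple module with finite dimensional components is the eigenspace decomposition up to a shift, and we recover the usual notion. A weight module is a \emph{Harish-Chandra module} if all $M_\mu$ are finite dimensional. It is \emph{string-bounded} if, for each $\gamma\in\Gamma$, the weight spaces of $M^\gamma=\bigoplus_{\mu\in\gamma}M_\mu$ have bounded dimension. The bound may depend on $\gamma$. A module is \emph{trivial} if the algebra acts by zero.

For $\lambda,r\in\bC$, let $\cV_{\lambda,r}=t^rA$ be the $\cW$ module with $L[f]g=-(fg'+\lambda f'g)$.

\begin{theorem}\label{vir}
\begin{enumerate}
\item \cite{M1} A simple weight module of the Virasoro algebra with finite multiplicities is a highest weight module, a lowest weight module, or a subquotient of some $\cV_{\lambda,r}$. If its multiplicities are bounded, it is of the last kind, and $C$ acts as zero.
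\item \cite[Section 3]{BF} Let $Y$ be a weight $\cW$ module with bounded multiplicities, supported in one coset of $\bZ$. There is $m\in\bN$ such that $\sum_{i=0}^m(-1)^i\binom mi L_{p+i}L_{k-i}Y=0$ for all $p,k\in\bZ$.
\end{enumerate}
\end{theorem}

The nontrivial simple subquotients of the $\cV_{\lambda,r}$ are the simple $\cV_{\lambda,r}$ and $A/\bC$. Each is a quotient of some $\cV_{\lambda,r}$. Each is also a submodule of some $\cV_{\lambda,r}$ with $\lambda\neq0$, since differentiation maps $\cV_{0,r}$ to $\cV_{1,r}$. It follows that a module $Y$ as in part 2 has finite length. The number $d(Y)$ of its nontrivial composition factors is the multiplicity of any nonzero weight in its coset. If $d(Y)=0$, then $Y$ is finite dimensional and hence trivial.

We regard a multilinear map on spaces $t^rA$ as a linear map on functions of $x,y$ or of $x,y,z$. A bilinear map $\Phi$ is \emph{local} if, for some $m$, it vanishes on all multiples of $(x-y)^m$. The first $m$ Taylor coefficients along $x=y$ identify the functions modulo $(x-y)^m$ with $m$ copies of a space $t^rA$. So a local map has a unique expression
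\begin{equation}\label{taylor}
\Phi(f,g)=\sum_j\mathbf c_j[f^{(j)}g/j!]
\end{equation}
with finitely many linear maps $\mathbf c_j$. Their values lie in the span of the values of $\Phi$.

\begin{lemma}\label{generate}
A $\fg$ module on which all $L_n$ act as zero is trivial.
\end{lemma}
\begin{proof}
By \eqref{bracket} and \eqref{taylor}, an ideal of $\bar\fg$ that contains all $b[g]$ contains all $(a_{(j)}b)[g]$. So by \eqref{span} the annihilator of the module maps onto $\bar\fg$. It therefore contains $[\fg,\fg]=\fg$.
\end{proof}

\begin{lemma}\label{extract}
Let $\Phi_0,\dots,\Phi_k$ be bilinear maps. Suppose that the trilinear map
\[
\Psi(f,g,h)=\sum_j\Phi_j(f,gh^{(j)}/j!),\qquad h\in t^rA,
\]
vanishes on all multiples of $(x-y)^m(x-z)^m$. Then every $\Phi_j$ is local.
\end{lemma}
\begin{proof}
We use descending induction on $j$. Suppose that the $\Phi_i$ with $i>j$ vanish on multiples of $(x-y)^n$, where $n\ge m$. Apply $\Psi$ to
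\[
(x-y)^n(x-z)^m(z-y)^jz^rF(x,y).
\]
The terms with $i\ne j$ vanish, and we are left with $\Phi_j((x-y)^{n+m}y^rF)=0$.
\end{proof}

\begin{lemma}\label{local}
For homogeneous $a,b\in R$, the map $(f,g)\mapsto[a[f],b[g]]\in\fg$ is local.
\end{lemma}
\begin{proof}
This is clear in $\bar\fg$. For homogeneous $c$ we have in $\fg$
\[
\sum_j[a[f],(c_{(j)}b)[gh^{(j)}/j!]]=[[a[f],c[h]],b[g]]\pm[c[h],[a[f],b[g]]].
\]
The inner brackets matter only modulo the center, so the right side vanishes on multiples of $(x-y)^m(x-z)^m$ for large $m$. By Lemma \ref{extract}, the claim holds for the pairs $(a,c_{(j)}b)$. Now use \eqref{span}.
\end{proof}

\section{String-bounded modules}\label{sb}

\subsection{The construction from conformal modules}

The \emph{annihilation algebra} $\fa$ is spanned by the symbols $a[f]$ with $f\in\bC[s]$, subject to \eqref{bracket}. It is $\Gamma$-graded, with $a[f]$ of degree $\gamma_a$. It contains the infinite dimensional simple Lie algebra $\fv=L[\bC[s]]$. Put $T=L[1]$ and $E=L[s]$. Then
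\[
[T,a[s^n]]=-na[s^{n-1}],\qquad [E,a[s^n]]=(\Delta_a-1-n)a[s^n].
\]

A \emph{conformal module} is a $\Gamma$-graded $\fa$ module $P=\bigoplus P^\gamma$ in which each vector is killed by $a[s^n]$ for all $a\in B$ and $n\gg0$. Expanding functions at $t=1$, we identify conformal modules with the $\Gamma$-graded $\bar\fg$ modules in which each vector is killed by $a[s^nt^{r_a}A]$ for all $a\in B$ and $n\gg0$. Under this identification $L_0=T+E$.

We call $P$ \emph{admissible} if $E$ acts locally finitely and each $P^\gamma$ is finitely generated over $\bC[T]$. The rank over $\bC[T]$ is denoted by $\rk$.

The weighting functor \cite{N} sends $P$ to the weight module
\[
\fW(P)=\bigoplus_{\gamma\in\Gamma}\bigoplus_{\mu\in\gamma}P^\gamma/(L_0-\mu(L_0))P^\gamma ,
\]
where $\bar\fg_\alpha$ maps the summand $\mu$ to the summand $\mu+\alpha$. In the other direction, let $M$ be a weight $\bar\fg$ module and put $\overline M=\bigoplus_\gamma\prod_{\mu\in\gamma}M_\mu$. Let $\cC(M)$ be the set of vectors of $\overline M$ killed by $a[s^nt^{r_a}A]$ for all $a\in B$ and $n\gg0$. By \eqref{bracket} it is a submodule, hence a conformal module. The $\mu$-component of a homomorphism $P\to\overline M$ kills $(L_0-\mu(L_0))P$. Conversely, a homomorphism $\fW(P)\to M$ gives a homomorphism $P\to\overline M$ with these components. Thus
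\begin{equation}\label{adj}
\Hom(\fW(P),M)=\Hom(P,\cC(M)).
\end{equation}

\begin{lemma}\label{rank}
If $P$ is admissible, then $\fW(P)$ is string-bounded and $d(\fW(P)^\gamma)=\rk P^\gamma$.
\end{lemma}
\begin{proof}
The generalized eigenspaces of $E$ make $P^\gamma$ a graded $\bC[T]$ module, with $T$ of degree one. Let $P_0$ be a graded complement of $TP^\gamma$. It is finite dimensional. For $z\in\bC$ we have $Tp\equiv(z-E)p$ modulo $(L_0-z)P^\gamma$. Induction on the degree gives $P^\gamma=P_0+(L_0-z)P^\gamma$, which proves the first claim.

If $P^\gamma$ is torsion free, comparing top degrees shows that this sum is direct. In general the torsion submodule is finite dimensional and $E$-stable, so $L_0-z$ is bijective on it for almost all $z$. For such $z$, the cokernel of $L_0-z$ has dimension $\rk P^\gamma$.
\end{proof}

Put $\cW^{(n)}=L[s^nA]$. For $Y$ as in Theorem \ref{vir}(2), let $\cC_\cW(Y)$ be the set of vectors in $\overline Y=\prod Y_\mu$ that are killed by some $\cW^{(n)}$.

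\begin{lemma}\label{delta}
\begin{enumerate}
\item The space $\cC_\cW(Y)$ is finitely generated over $\bC[T]$, of rank at most $d(Y)$. The vectors killed by a given $\cW^{(n)}$ form a finite dimensional $E$-stable subspace.
\item If $d(Y)>0$, there is $\psi\in\overline Y$ with $\cW^{(4)}\psi=0$ and $L_0^2\psi\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=\sum_{k\in\bZ}t^{r+k}\in\overline{\cV_{\lambda,r}}$. The kernel of multiplication by $s^n$ has dimension $n$, with basis $\eta,\eta',\dots,\eta^{(n-1)}$.

1. Stability under $E$ follows from $[E,\cW^{(n)}]\subseteq\cW^{(n)}$. The other assertions pass to submodules and extensions, and they are clear for trivial modules. So we may take $Y=\cV_{\lambda,r}$ with $\lambda\ne0$. Suppose that $fg'+\lambda f'g=0$ for all $f\in s^nA$. Comparing $f=s^n$ with $f=ts^n$ gives $s^ng=0$. Since $T=-d/dt$, we get $\cC_\cW(Y)\subseteq\bC[T]\eta$, and the assertions follow.

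2. Let $Y^\cW$ be the space of invariants. As $\cW$ is perfect, $Y/Y^\cW$ has no nonzero invariants. So it contains a nontrivial simple submodule, which is the image of some $\cV_{\lambda,r}$. Lift the image of $\eta$ to $\psi\in\overline Y$. Since $\cW^{(2)}\eta=0$, we have $\cW^{(2)}\psi\subseteq Y^\cW$. Hence $\cW^{(4)}=[\cW^{(2)},\cW^{(2)}]$ kills $\psi$. The components of $\psi$ at nonzero eigenvalues of $L_0$ are nonzero, so $L_0^2\psi\neq0$.
\end{proof}

\begin{proposition}\label{construct}
Let $S$ be a nontrivial simple admissible conformal module. Then the invariants of $\fW(S)$ form its unique maximal submodule. The quotient $\cM(S)$ is a nontrivial simple string-bounded module, $S$ embeds in $\cC(\cM(S))$, and $d(\cM(S)^\gamma)=\rk S^\gamma$.
\end{proposition}
\begin{proof}
By Lemma \ref{generate}, $\fv$ acts nontrivially on some $S^\gamma$. This space is then infinite dimensional, so it has positive rank. By Lemma \ref{rank}, $\fW(S)$ has a nontrivial composition factor over $\cW$.

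Let $N$ be a proper submodule of $\fW(S)$. By \eqref{adj}, the quotient map gives a nonzero, hence injective, map $S\to\cC(\fW(S)/N)$. Lemmas \ref{delta} and \ref{rank} give, for all $\gamma$,
\[
\rk S^\gamma\le d(\fW(S)^\gamma)-d(N^\gamma)=\rk S^\gamma-d(N^\gamma).
\]
So $d(N^\gamma)=0$ for all $\gamma$, and $N$ is trivial by Lemma \ref{generate}. All the assertions follow.
\end{proof}

\subsection{Classification of simple string-bounded modules}

In this subsection $M$ is a nontrivial simple string-bounded $\fg$ module. The kernel of $\fg\to\bar\fg$ acts on it by scalars, and $C$ acts as zero by Theorem \ref{vir}(1). We first extend the differentiator identity from $L$ to all of $R$.

\begin{proposition}\label{differentiator}
The module $M$ is a $\bar\fg$ module. For all $a\in B$ and $\gamma\in\Gamma$, the map $(f,g)\mapsto a[g]L[f]|_{M^\gamma}$ is local.
\end{proposition}
\begin{proof}
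By a \emph{lift} of a homogeneous $a\in R$ we mean a linear map $\mathbf a:t^{r_a}A\to\fg$, of the parity of $a$, whose projection to $\bar\fg$ is $g\mapsto a[g]$. Call it \emph{good} if $(f,g)\mapsto\mathbf a[g]L[f]|_{M^\gamma}$ is local for every $\gamma$. Linear combinations of good lifts are good. If $\mathbf a$ is good, so is the lift $g\mapsto-\mathbf a[g']$ of $\partial a$. By Theorem \ref{vir}(2), the chosen lift of $L$ is good.

Let $\mathbf a$ be good and let $b$ be homogeneous. By Lemma \ref{local} and \eqref{taylor},
\begin{equation}\label{ope}
[b[h],\mathbf a[g]]=\sum_j\mathbf c_j[gh^{(j)}/j!],
\end{equation}
where $\mathbf c_j$ is a lift of $b_{(j)}a$. On $M^\gamma$ we have
\[
\sum_j\mathbf c_j[gh^{(j)}/j!]\,L[f]=\big[b[h],\mathbf a[g]L[f]\big]\pm\mathbf a[g]\big[b[h],L[f]\big].
\]
For large $m$, the first term on the right vanishes on multiples of $(x-y)^m$, because only the strings $\gamma$ and $\gamma+\gamma_b$ are involved. The second vanishes on multiples of $(x-z)^m$ by Lemma \ref{local}. So each $\mathbf c_j$ is good, by Lemma \ref{extract}. By \eqref{span}, every homogeneous element of $R$ has a good lift.

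Next let $\mathbf z$ be a good lift of $0$. Its values act by scalars. Choose $k$ and $\gamma$ with $L_kM^\gamma\ne0$. In the relation
\[
\sum_i(-1)^i\binom mi\mathbf z[t^{p+i}]L_{k-i}|_{M^\gamma}=0
\]
the terms have distinct weights. So $\mathbf z[t^p]$ acts as zero for all $p$. Hence all good lifts of one element act in the same way.

It now follows from \eqref{ope} that the good lifts define a representation of $\bar\fg$ on $M$. Its pullback to $\fg$ differs from the given action by scalars. So the two actions agree on $[\fg,\fg]=\fg$.
\end{proof}

\begin{proposition}\label{minimal}
The conformal module $\cC(M)$ is admissible. It has a nontrivial simple submodule $S_M$ which lies in every nonzero submodule, and $\cC(M)/S_M$ is trivial.
\end{proposition}
\begin{proof}
We have $\cC(M)^\gamma\subseteq\cC_\cW(M^\gamma)$. So $\cC(M)$ is admissible and $\rk\cC(M)^\gamma\le d(M^\gamma)$, by Lemma \ref{delta}(1).

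By Lemma \ref{generate}, $d(M^\gamma)>0$ for some $\gamma$. Take $\psi\in\overline{M^\gamma}$ as in Lemma \ref{delta}(2), and let $a\in B$. By Proposition \ref{differentiator}, the map $(f,g)\mapsto a[g]L[f]\psi$ vanishes on multiples of $(x-y)^m$ for some $m$. It also vanishes on multiples of $(x-1)^4$. The ideal generated by these two polynomials contains $(y-1)^{m+3}$, so
\[
a[s^{m+3}t^{r_a}A]\,L_0\psi=0 .
\]
Thus $L_0\psi\in\cC(M)$. Since $L_0^2\psi\ne0$, we get $\fv\,\cC(M)\ne0$.

Let $P$ be a nonzero submodule of $\cC(M)$. The map $\fW(P)\to M$ given by \eqref{adj} is nonzero, hence onto. By Lemma \ref{rank}, $\rk P^\gamma\ge d(M^\gamma)$ for every $\gamma$. So $\cC(M)^\gamma/P^\gamma$ is finite dimensional, and $\fv$ acts on it as zero. Therefore $P$ contains the submodule $S_M$ generated by $\fv\,\cC(M)$, and $S_M$ is simple. It is nontrivial because some $S_M^\gamma$ has positive rank. The quotient $\cC(M)/S_M$ is trivial by Lemma \ref{generate}.
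\end{proof}

\begin{theorem}\label{bijection}
The maps $S\mapsto\cM(S)$ and $M\mapsto S_M$ are mutually inverse bijections between the isomorphism classes of nontrivial simple admissible conformal modules and those of nontrivial simple string-bounded $\fg$ modules.
\end{theorem}
\begin{proof}
Since $S$ embeds in $\cC(\cM(S))$, it is the minimal submodule there. Since $\fW(S_M)$ maps onto $M$, Proposition \ref{construct} gives $\cM(S_M)\cong M$.
\end{proof}

\subsection{Tensor modules}

In this subsection we assume the following condition.
\begin{quote}
(P) For some $h_0\in H$, the eigenspaces of $h_0-\ad E$ give a grading $\fa=\bigoplus_{j\in\frac12\bZ}\fa_j$ in which the even part of $\fa_{<0}$ is $\bC T$.
\end{quote}
Then $\fa_0$ and $\fa_{<0}$ are finite dimensional. Also $U(\fa_{<0})$ is free of finite rank over $\bC[T]$, and it occupies finitely many strings. On a conformal module $P$, let $\mathbf d$ be the operator equal to $\gamma(h_0)-E$ on $P^\gamma$. It satisfies $[\mathbf d,u]=ju$ for $u\in\fa_j$.

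A \emph{fibre} is a $\Gamma$-graded $\fa_0$ module $V\neq0$ with finite dimensional components and no nonzero proper graded submodule. Let $\fa_{>0}$ act on $V$ as zero, and put
\[
\Ind V=U(\fa)\otimes_{U(\fa_{\ge0})}V,\qquad \cF(V)=\fW(\Ind V).
\]
The conformal module $\Ind V$ is admissible. We call $\cF(V)$ the \emph{tensor module} with fibre $V$.

By Schur's lemma $\mathbf d$ is a scalar on $V$, so all submodules of $\Ind V$ are graded by degree. Hence $\Ind V$ has a unique maximal submodule. Let $S(V)$ be the quotient. Its space of $\fa_{>0}$-invariants is $V$, and it is trivial if and only if $V$ is trivial.

For finite dimensional $V$, this is the usual description of finite irreducible conformal modules \cite{CK1,BKL}. In infinite dimensions, the existence of a vector killed by $\fa_{>0}$ needs proof.

\begin{proposition}\label{singular}
Every nontrivial simple admissible conformal module $S$ is isomorphic to $S(V)$ for a unique nontrivial fibre $V$.
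\end{proposition}
\begin{proof}
Take an eigenvector $\phi\in S^\gamma$ of $E$, and put $U=U(\fa_{\ge0})\phi$. For some $n\in\bN$, the ideal $\fa_{\ge n}$ of $\fa_{\ge0}$ kills $\phi$, and hence kills $U$. Since $S\subseteq\cC(\cM(S))$, Lemma \ref{delta}(1) shows that each $U^{\gamma'}$ is finite dimensional.

Let $U_j=U(\fa_{\ge0})_j\phi$. These are the eigenspaces of $\mathbf d$ in $U$, and each $U_{\ge j}$ is an $\fa_{\ge0}$ submodule. If $U_{\ge j}\ne0$, simplicity gives $\phi\in U(\fa_{<0})U_{\ge j}$. Then $U_{\ge j}$ meets one of the spaces $U^{\gamma-\gamma'}$ nontrivially, where $\gamma'$ runs over the finitely many strings of $U(\fa_{<0})$. These spaces are finite dimensional, so $U_{\ge j}=0$ for large $j$.

Let $V$ be the last nonzero $U_j$. It is killed by $\fa_{>0}$. For any nonzero graded $\fa_0$ submodule $V'\subseteq V$ we have $S=U(\fa_{<0})V'$, and comparing degrees gives $V'=V$. So $V$ is a fibre and $S\cong S(V)$. It is unique, being the space of $\fa_{>0}$-invariants of $S$.
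\end{proof}

\begin{theorem}\label{tensor}
For a nontrivial fibre $V$, the module $\cF(V)$ has a unique simple quotient, namely $\cM(V):=\cM(S(V))$. It satisfies $d(\cM(V)^\gamma)\ge\dim V^\gamma$. Every nontrivial simple string-bounded module is isomorphic to $\cM(V)$ for exactly one nontrivial fibre $V$, up to isomorphism.
\end{theorem}
\begin{proof}
The last claim follows from Theorem \ref{bijection} and Proposition \ref{singular}. Since $\fW$ preserves surjections, $\cM(V)$ is a quotient of $\cF(V)$.

Let $M$ be any simple quotient of $\cF(V)$, and let $P\ne0$ be the image of the corresponding map $\Ind V\to\cC(M)$. Every nonzero quotient of $P$ maps onto $S(V)$, so it is nontrivial. Hence $M$ is nontrivial, and Proposition \ref{minimal} gives $P=S_M$. So $P\cong S(V)$, and $\cF(V)\to M$ factors through $\fW(S(V))$. Uniqueness now follows from Proposition \ref{construct}.

Since $\ad T$ is locally nilpotent, the vectors of $S(V)$ killed by a power of $T$ form a submodule. It is proper, because some $S(V)^\gamma$ has positive rank. So $T$ is injective on $S(V)$. As $V$ lies in a single degree, $\bC[T]V^\gamma$ is free of rank $\dim V^\gamma$. This proves the inequality.
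\end{proof}

\section{Main results}\label{results}

We no longer assume (P). A weight module $M$ is \emph{upper restricted} if for all $v\in M$ and $\alpha\in\fh^*$ we have $\fg_{\alpha+n\delta}v=0$ for $n\gg0$. It is \emph{lower restricted} if this holds for $n\ll0$. The first step extends the counting argument of \cite[Section 4]{CL}.

\begin{lemma}\label{rough}
A simple Harish-Chandra module which is not string-bounded is upper or lower restricted.
\end{lemma}
\begin{proof}
Suppose that $\dim M_{\mu-k\delta}$ is unbounded as $k\to+\infty$. The case $k\to-\infty$ is symmetric. The operators $L_k$, $L_{k+1}$ and $a[t^{r_a+k}]$ $(a\in B)$ map $M_{\mu-k\delta}$ to weight spaces that do not depend on $k$. So for some $k\in\bN$ with all $r_a+k\ne0$, they kill a common nonzero vector $v$. Then $L_nv=0$ for $n\gg0$.

For $p=r_a+k$ and $n\gg0$ we have
\[
[L_n,a[t^p]]=\big((\Delta_a-1)(n+1)-p\big)a[t^{n+p}]+\sum_{j\ge2}\binom{n+1}{j}(L_{(j)}a)[t^{n+p+1-j}].
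\]
The first coefficient is nonzero for large $n$. For $j\ge2$, the element $L_{(j)}a$ is a $\bC[\partial]$-combination of elements $b\in B$ with $\Delta_b\in\Delta_a-\bN$. By induction on $\operatorname{Re}\Delta_a$, we get $a[t^{n+p}]v=0$ for all $a\in B$ and $n\gg0$. The vectors with this property form a submodule, which must be $M$.
\end{proof}

Let $Q\subseteq\fh^*$ be the finitely generated group spanned by the roots of $\fg$. Let $\ell:Q\to\bZ$ be a homomorphism with $\ell(\delta)\ne0$. It grades $\fg$ with finite dimensional components. Write
\[
\fg=\fg_\ell^-\oplus\fg_\ell^0\oplus\fg_\ell^+
\]
according to the sign of the degree. For a simple Harish-Chandra $\fg^0_\ell$ module $X$, let $\cH_\ell(X)$ be the unique simple quotient of $U(\fg)\otimes_{U(\fg^0_\ell\oplus\fg^+_\ell)}X$, where $\fg^+_\ell X=0$.

Each $\ell$-component of $U(\fg^-_\ell)$ is finite dimensional, so $\cH_\ell(X)$ is a Harish-Chandra module. It is upper restricted if $\ell(\delta)>0$ and lower restricted if $\ell(\delta)<0$. It is trivial if and only if $X$ is trivial.

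\begin{proposition}\label{restricted}
An upper (respectively lower) restricted simple Harish-Chandra module $M$ is isomorphic to some $\cH_\ell(X)$, where $\ell(\delta)>0$ (respectively $\ell(\delta)<0$) and $X$ has uniformly bounded multiplicities.
\end{proposition}
\begin{proof}
We treat the upper restricted case. The other is symmetric. We first show that, for each $\mu$,
\begin{equation}\label{cut}
M_{\mu+n\delta}=0\quad\text{for }n\gg0 .
\end{equation}
Each nonzero weight vector survives in a simple Virasoro subquotient. By Theorem \ref{vir}(1) and restrictedness, this is a highest weight module. If \eqref{cut} fails, we get such subquotients with highest weights $\mu+n_i\delta$, where $n_i\to\infty$. Let $w$ be a highest weight vector of one of them, with $L_0w=hw$ and $Cw=cw$. We may assume $h\neq0$. Then
\[
L_kL_{-k}w=k\Big(2h+\frac{c}{12}(k^2-1)\Big)w
\]
vanishes for at most one $k\in\bN$. So infinitely many non-isomorphic simple subquotients have $\mu$ or $\mu-\delta$ as a weight. This contradicts $\dim(M_\mu\oplus M_{\mu-\delta})<\infty$.

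Let $\Omega$ be the set of roots $\alpha$ for which some even $x\in\fg_\alpha$ acts injectively on $M$. Let $\Sigma\subseteq Q\otimes\bQ$ be the convex cone generated by $\Omega$ and $-\delta$. By restrictedness, $\Omega$ is bounded above in each of the finitely many strings of $\fg$. So $\Sigma$ is finitely generated. Moreover $\delta\notin\Sigma$. Otherwise a product of injective operators would have weight in $\bN\delta$, contrary to \eqref{cut}.

If $\alpha\notin\Sigma$, then every even $x\in\fg_\alpha$ acts locally nilpotently. For $\alpha\in\bQ_{>0}\delta$ this follows from \eqref{cut}. Otherwise $\alpha$ has infinite order in $\Gamma$, so $\ad x$ is nilpotent. The vectors killed by a power of $x$ then form a submodule, and it is nonzero since $\alpha\notin\Omega$.

Put $\Sigma_0=\Sigma\cap(-\Sigma)$. The linear forms that vanish on $\Sigma_0$ and are negative on $\Sigma\setminus\Sigma_0$ form a nonempty open cone in $\Sigma_0^\perp$. All of them are positive on $\delta$. Only finitely many roots are killed by forms in a small neighbourhood of one of them. So we can choose such a form $\ell$ which is integral on $Q$ and kills no root outside $\Sigma_0$.

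All even root vectors of $\fg_\ell^+$ act locally nilpotently. A nonzero weight vector $v$ is killed by all components of $\fg$ of large $\ell$-degree, and these span an ideal of finite codimension in $\fg^+_\ell$. By the PBW theorem, $U(\fg_\ell^+)v$ is finite dimensional. So it contains a nonzero weight vector $w$ with $\fg^+_\ell w=0$. Then $X=U(\fg^0_\ell)w$ is the top $\ell$-component of $M$. It is simple because $M$ is, and $M\cong\cH_\ell(X)$.

Finally, $\Sigma_0$ is generated as a cone by $\Omega\cap\Sigma_0$. So the monoid generated by $\Omega\cap\Sigma_0$ is a subgroup of finite index in $Q\cap\Sigma_0$. The corresponding injective operators preserve $X$, so the multiplicities of $X$ are invariant under this subgroup. The support of $X$ lies in one coset of $Q\cap\Sigma_0$. Hence its multiplicities are bounded.
\end{proof}

We can now state the classification.

\begin{theorem}\label{main}
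Let $\fg$ be as in Section \ref{pre}. The nontrivial simple Harish-Chandra $\fg$ modules are exactly the following, and the three families are disjoint:
\begin{enumerate}
\item the modules $\cH_\ell(X)$, where $\ell(\delta)>0$ and $X$ is a nontrivial simple weight module, with uniformly bounded multiplicities, over the finite dimensional algebra $\fg^0_\ell$;
\item the modules $\cH_\ell(X)$, where $\ell(\delta)<0$ and $X$ is as above;
\item the pairwise non-isomorphic modules $\cM(S)$, where $S$ is a nontrivial simple admissible conformal module.
\end{enumerate}
If \textup{(P)} holds, the third family consists of the simple quotients $\cM(V)$ of the tensor modules with nontrivial fibre $V$, and $\cM(V)\cong\cM(V')$ if and only if $V\cong V'$.
\end{theorem}
\begin{proof}
By Lemma \ref{rough}, Proposition \ref{restricted} and Theorems \ref{bijection} and \ref{tensor}, only disjointness remains to be proved. A vector killed by $L_n$ for all large $|n|$ is killed by all $L_n$. So a module in both of the first two families is trivial, by Lemma \ref{generate}. A module in the third family has a nontrivial simple subquotient of some $\cV_{\lambda,r}$ as a Virasoro subquotient. So it is neither upper nor lower restricted.
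\end{proof}

\section{Simple Harish-Chandra modules: the contact series}\label{K}

Let $N\ge1$ and $\epsilon\in\bZ^N$. The algebra $\cK(N;\epsilon)$ consists of the derivations of $A\otimes\Lambda(N)$ that preserve the form $dt-\sum t^{\epsilon_i}\xi_id\xi_i$ up to a factor. Let $\widehat\cK(N;\epsilon)$ be the universal central extension of its derived algebra $\cK'(N;\epsilon)$. Its center is finite dimensional \cite{KL}.

We use the simple conformal superalgebras of \cite{K,FK}. For $N\ne4$, let $R=K_N=\bC[\partial]\otimes\Lambda(N)$. Here $L$ is a multiple of $1$, and $\xi_I$ has conformal weight $2-|I|/2$. For $N=4$, let $R=K_4'$, in which the generator $\xi_1\xi_2\xi_3\xi_4$ is replaced by $\partial(\xi_1\xi_2\xi_3\xi_4)$, of weight $1$.

Let $\sigma\xi_i=(-1)^{\epsilon_i}\xi_i$. In the variables $t^{\epsilon_i/2}\xi_i$ the form above is the standard contact form. This identifies $\cK'(N;\epsilon)$ with $\Alg(R,\sigma)$ modulo its center. Hence $\fg=\widehat\cK(N;\epsilon)$ is a perfect central extension of $\Alg(R,\sigma)$.

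Let $H$ be a Cartan subalgebra of $\so_N^\sigma$, acting through the zero modes of the currents $\xi_i\xi_j$. Then $\fh$, together with the center, is the Cartan subalgebra of $\fg$. Since $\fh$ is inner, the center has weight $0$. We grade modules by the eigenvalues of $\fh$. Accordingly we require that $H$ act on the component $V^\gamma$ of a fibre by $\gamma|_H$.

The only even generator of conformal weight greater than $1$ is $L$. So (P) holds with $h_0=0$, and
\[
\fa_0=\bC E\oplus\so_N\quad(N\ne4),\qquad \fa_0=\bC E\oplus\so_4\oplus\bC Z\quad(N=4).
\]
Here $E$ and $Z=(\partial(\xi_1\xi_2\xi_3\xi_4))[1]$ are central in $\fa_0$; compare \cite{BC}.

The $\Gamma$-degree of an element of $\fa_0$ records its $H$-weight and its $\sigma$-eigenvalue $\pm1$. So the fibres are easily described. Let $V_0$ be a simple $\fa_0$ module which is a sum of finite dimensional $H$-weight spaces. It is then a weight module with finite multiplicities for a Cartan subalgebra of $\so_N$, and such modules are classified in \cite{F,M2}.

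In the Neveu--Schwarz and Ramond sectors, $\sigma$ is trivial on $\fa_0$. A fibre is then such a module $V_0$, together with a class $u\in\bC/\bZ$ of eigenvalues of $L_0$. In general, Clifford theory gives two kinds of fibres: $V_0$ if $V_0^\sigma\cong V_0$, and $V_0\oplus V_0^\sigma$ otherwise. In both cases the two eigenspaces of an involution compatible with $\sigma$ are placed in the classes $u$ and $u+\frac12$.

\begin{theorem}\label{contact}
Let $N\ge1$ and $\epsilon\in\bZ^N$. The nontrivial simple Harish-Chandra modules over $\widehat\cK(N;\epsilon)$ are exactly the modules $\cH_\ell(X)$ of Theorem \ref{main} and the unique simple quotients $\cM(V)$ of the tensor modules with nontrivial fibre $V$. The module $\cM(V)$ determines $V$, and it is quasifinite if and only if $\dim V<\infty$.
\end{theorem}
\begin{proof}
Only the last assertion is not contained in Theorem \ref{main}. If $\dim V<\infty$, then $\cF(V)$ is string-bounded and occupies finitely many strings, so it is quasifinite.

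Let $\dim V=\infty$. The grading of $V$ involves at most two classes in $\bC/\bZ$, so the sum of the $V^\gamma$ in one of these classes is infinite dimensional. By the inequality in Theorem \ref{tensor}, every nonzero eigenvalue of $L_0$ in that class has infinite multiplicity in $\cM(V)$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{main} also applies with $H=0$. Then Harish-Chandra means quasifinite, the $\cH_\ell(X)$ are the usual highest and lowest weight modules, and all fibres are finite dimensional. This recovers the main theorem of \cite{CL}, together with the case $N=4$, which was first settled in \cite{MMZ}.
\item By Proposition \ref{differentiator}, the center of $\widehat\cK(N;\epsilon)$ acts on the third family through the center of $\Alg(R,\sigma)$. The latter is $\bC Z$ if $N=4$ and $\sum\epsilon_i$ is even, and is zero otherwise. For quasifinite modules this was found in \cite[Theorem A]{MMZ}.
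\end{enumerate}
\end{remark}

\section{Simple Harish-Chandra modules: the remaining algebras}\label{others}

The algebras $\cW(n)$, $CK(6)$ and $\cS'(n;\alpha)$ come from the simple conformal superalgebras $W_n$, $CK_6$ and $S_n$ \cite{K,FK}. We have $\sigma=1$ in the first two cases. In the third, $\sigma$ is an exponential of $\theta=\sum\xi_i\partial_i$, where $\partial_i=\partial/\partial\xi_i$. So Theorem \ref{main} applies to all of them and to their universal central extensions. It remains to examine (P).

For $CK_6$, let $H$ be a Cartan subalgebra of $\so_6$. As in the contact case, (P) holds with $h_0=0$, and $\fa_0=\bC E\oplus\so_6$.

For $W_n$, the algebra $\fa$ consists of all derivations of $\bC[s]\otimes\Lambda(n)$, and $L[f]=-f\partial_s$. Let $H$ be spanned by the $\xi_i\partial_i$. The element $h_0=\theta$ gives the \emph{principal grading} $\deg s=\deg\xi_i=1$. So (P) holds, with $\fa_0=\fgl(1|n)$.

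For $S_n$, the algebra $\fa$ is the derived algebra of the divergence free derivations. It has codimension one among them, the missing element being $\xi_1\cdots\xi_n\partial_s$ \cite{BKLR}. We take $L[f]=-f\partial_s-\frac1nf'\theta$. Let $H_0$ be the diagonal subalgebra of $\fsl_n$. For $n=2$, (P) holds with $H=H_0$ and $h_0=0$, and $\fa_0=\bC E\oplus\fsl_2$. For $n\ge3$, it holds with $H=H_0\oplus\bC\theta$ and $h_0=(1-\frac1n)\theta$. This gives the principal grading, with $\fa_0=\fsl(1|n)$.

Thus tensor modules describe the third family for every superconformal algebra, provided that modules over $\cS'(n;\alpha)$ with $n\geq3$ are also graded by the outer derivation $\theta$. We end by showing that this proviso cannot be removed. For $H=H_0$, we still define $\Ind V$ and $\cF(V)$ by means of the principal grading.

\begin{theorem}\label{exotic}
Let $\fg=\cS'(8;0)$ and $H=H_0$. There is a nontrivial simple string-bounded $\fg$ module which is not a quotient of any tensor module.
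\end{theorem}
\begin{proof}
We grade $\fa$ both by the principal degree and by the $\fgl_8$-weights in $\bZ^8$. These weights have entries in $\{-1,0,1\}$, with at most one entry $-1$. The weight $\mathbf 1=(1,\dots,1)$ does not occur. The $\Gamma$-degree of an element is determined by its $H$-weight. Consider the even elements
\[
y_1=\xi_1\xi_2\xi_5\partial_6,\qquad y_2=\xi_3\xi_4\xi_6\partial_5,\qquad y_3=\xi_5\xi_6\xi_7\xi_8\partial_s ,
\]
of degrees $2,2,3$. Their weights $\beta_1,\beta_2,\beta_3$ have sum $\mathbf 1$. Their eigenvalues under $-\ad E$ are $\frac14,\frac14,-\frac12$. So $y_1y_2y_3$ commutes with $\bC E\oplus H$.

The span of the $\beta_i$ consists of the vectors
\[
(u,u,v,v,w+u-v,w-u+v,w,w).
\]
If such a vector is a weight of $\fa$, then $u,v,w\in\{0,1\}$, and $w=1$ forces $u=v$. So the weights of $\fa$ in this span are
\begin{equation}\label{list}
0,\quad\beta_1,\quad\beta_2,\quad\beta_1+\beta_2,\quad\beta_3 .
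\end{equation}
Choose $h\in H$ with integer entries which vanishes on these weights and on no other weight of $\fa$. Decompose the finite dimensional algebra $\fp=\fa_{\ge0}/\fa_{\ge4}$ as $\fp^-\oplus\fq\oplus\fp^+$, according to the sign of $\ad h$. Then $\fq=(\bC E\oplus H)\ltimes\fm$, where $\fm$ is the part of $\fq$ of positive degree.

Each $y_i$ spans the lowest degree part of the weight space $\beta_i$. No $\beta_i$ is a sum of two nonzero weights in \eqref{list}. So a homogeneous bracket in $[\fm,\fm]$ of weight $\beta_i$ involves an element of weight $0$ and positive degree, and therefore has larger degree than $y_i$. Hence the bigraded projection of $\fm$ onto the span of $y_1,y_2,y_3$ kills $[\fm,\fm]$. It follows that
\[
X=\bC[y_1,y_2,y_3]/(y_1y_2y_3-1)
\]
is a $\fq$ module, on which $\fm$ acts by multiplication through this projection and $\bC E\oplus H$ acts by derivations. It is generated by $1$, and its $H$-weight spaces are one dimensional.

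Let $\fp^+X=0$, and put
\[
Y=U(\fp)\otimes_{U(\fq\oplus\fp^+)}X,\qquad P=U(\fa)\otimes_{U(\fa_{\ge0})}Y .
\]
We have $hX=0$, and the eigenspaces of $\ad h$ in $U(\fp^-)$ are finite dimensional. So $Y$ has finite dimensional $H$-weight spaces. Since $U(\fa_{-1})=\bC[T]\otimes\Lambda(8)$, the module $P$ is an admissible conformal module, where $1$ is placed in degree $0\in\Gamma$. It is cyclic, so it has a simple quotient $S$. The image $\phi\ne0$ of $1$ in $S$ satisfies $y_1y_2y_3\phi=\phi$. In particular $S$ is nontrivial.

Suppose that $\cM(S)$ is a quotient of $\cF(V)$. By \eqref{adj} and Proposition \ref{minimal}, $S$ is then a subquotient of $\Ind V$. But the degrees in $\Ind V$ are bounded above, so $y_1y_2y_3$ acts locally nilpotently on it. This contradicts $y_1y_2y_3\phi=\phi$.
\end{proof}

\begin{thebibliography}{00}
\bibitem{BC} L. Bagnoli, F. Caselli, {\it Classification of finite irreducible conformal modules for $K'_4$}, arXiv:2103.16374.
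\bibitem{B} Y. Billig, {\it Towards Kac--van de Leur conjecture: locality of superconformal algebras}, Adv. Math. 400 (2022), 108295.
\bibitem{BF} Y. Billig, V. Futorny, {\it Classification of irreducible representations of Lie algebra of vector fields on a torus}, J. Reine Angew. Math. 720 (2016), 199--216.
\bibitem{BFIK} Y. Billig, V. Futorny, K. Iohara, I. Kashuba, {\it Classification of simple strong Harish-Chandra $W(m,n)$-modules}, arXiv:2006.05618.
\bibitem{BKL} C. Boyallian, V. Kac, J. Liberati, {\it Irreducible modules over finite simple Lie conformal superalgebras of type K}, arXiv:1003.4420.
\bibitem{BKLR} C. Boyallian, V. Kac, J. Liberati, A. Rudakov, {\it Representations of simple finite Lie conformal superalgebras of type W and S}, J. Math. Phys. 47 (2006), 043513.
\bibitem{CLL} Y. Cai, D. Liu, R. L\"u, {\it Classification of simple Harish-Chandra modules over the $N=1$ Ramond algebra}, J. Algebra 567 (2021), 114--127.
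\bibitem{CL1} Y. Cai, R. L\"u, {\it Classification of simple Harish-Chandra modules over the Neveu-Schwarz algebra and its contact subalgebra}, J. Pure Appl. Algebra 226 (2022), 106866.
\bibitem{CL} Y. Cai, R. L\"u, {\it Classification of simple quasifinite modules for contact superconformal algebras with $N\ne4$}, arXiv:2501.04230.
\bibitem{CLY} H. Chen, M. Liu, Y. Yang, {\it Finite conformal models and the Kac--van de Leur conjecture}, arXiv:2611.29212.
\bibitem{CK1} S.-J. Cheng, V. Kac, {\it Conformal modules}, Asian J. Math. 1 (1997), 181--193.
\bibitem{CK2} S.-J. Cheng, V. Kac, {\it A new $N=6$ superconformal algebra}, Comm. Math. Phys. 186 (1997), 219--231.
\bibitem{DMP} I. Dimitrov, O. Mathieu, I. Penkov, {\it On the structure of weight modules}, Trans. Amer. Math. Soc. 352 (2000), 2857--2869.
\bibitem{FK} D. Fattori, V. Kac, {\it Classification of finite simple Lie conformal superalgebras}, J. Algebra 258 (2002), 23--59.
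\bibitem{F} S. Fernando, {\it Lie algebra modules with finite-dimensional weight spaces, I}, Trans. Amer. Math. Soc. 322 (1990), 757--781.
\bibitem{FT} V. Futorny, A. Tsylke, {\it Classification of irreducible nonzero level modules with finite-dimensional weight spaces for affine Lie algebras}, J. Algebra 238 (2001), 426--441.
\bibitem{HL} J. Hu, R. L\"u, {\it Simple modules over the contact superconformal algebras $\cK(n)$ for $n\ge4$}, arXiv:2612.11114.
\bibitem{HLW} J. Hu, R. L\"u, X. Wang, {\it Simple modules over the superconformal algebra $\cS'(1,n)$}, arXiv:2606.14099.
\bibitem{K} V. Kac, {\it Vertex algebras for beginners}, 2nd ed., Amer. Math. Soc., 1998.
\bibitem{KL} V. Kac, J. van de Leur, {\it On classification of superconformal algebras}, Strings '88, World Scientific, 1989.
\bibitem{LPX} D. Liu, Y. Pei, L. Xia, {\it Classification of simple modules with finite-dimensional weight spaces for the $N=2$ Ramond algebra}, arXiv:1904.08578.
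\bibitem{MMZ} C. Mart\'inez, O. Mathieu, E. Zelmanov, {\it Cuspidal modules over superconformal algebras of rank $\ge1$}, arXiv:2505.20974.
\bibitem{M1} O. Mathieu, {\it Classification of Harish-Chandra modules over the Virasoro Lie algebra}, Invent. Math. 107 (1992), 225--234.
\bibitem{M2} O. Mathieu, {\it Classification of irreducible weight modules}, Ann. Inst. Fourier 50 (2000), 537--592.
\bibitem{N} J. Nilsson, {\it $U(\fh)$-free modules and coherent families}, J. Pure Appl. Algebra 220 (2016), 1475--1488.
\bibitem{Su} Y. Su, {\it Classification of Harish-Chandra modules over the super-Virasoro algebras}, Comm. Algebra 23 (1995), 3653--3675.
\bibitem{XL} Y. Xue, R. L\"u, {\it Simple weight modules with finite-dimensional weight spaces over Witt superalgebras}, J. Algebra 574 (2021), 92--116.
\bibitem{Y} M. Yousofzadeh, {\it Quasi-Poisson modules and Harish-Chandra AD-modules}, arXiv:2605.16950.
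\end{thebibliography}
\end{document}
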